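\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\DG}{\mathbf{D}_{BG}}
\newcommand{\EG}{\underline{E}G}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\Fun}{Fun}

\title{Tate vanishing and chromatic Euler characteristics\\ from a single diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Heuts and Patchkoria proved that $T(n)$- and $K(n)$-local Farrell--Tate cohomology vanishes for discrete groups with finite stable $\EG$. When $\EG$ is finite, they used this to define an orbifold Euler characteristic in Morava $E$-theory, which they computed in terms of centralizers. We give a short proof of both theorems. We view Klein's norm as the map that measures whether one particular functor preserves one particular limit. Tate vanishing and Quillen's formula can then be read off from a single diagram, which commutes because this functor is additive.
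\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the two general theorems of Heuts and Patchkoria \cite[Theorems 1.1 and 1.5]{HP} on the chromatic cohomology of infinite groups. Throughout, $G$ is a discrete group and $p$ is a prime. A $G$-CW complex is \emph{proper} if its stabilizers are finite, and \emph{finite} if it has finitely many orbits of cells. We write $\EG$ for a proper $G$-CW complex in which every finite subgroup has contractible fixed points.

For a finite proper $G$-CW complex $Z$, set
\[
\chi_G(Z)=\sum_{G\sigma}\frac{(-1)^{\dim\sigma}}{|G_\sigma|},
\]
where $G\sigma$ ranges over the orbits of cells and $G_\sigma$ is the stabilizer. When $\EG$ is finite, $\chi_{\orb}(G)=\chi_G(\EG)$ is the \emph{orbifold Euler characteristic} of $G$. If $\Gamma\leq G$ is torsion-free of finite index, this is Wall's invariant $\chi(B\Gamma)/[G:\Gamma]$, because $\Gamma$ acts freely on $G/G_\sigma$ with $[G:\Gamma]/|G_\sigma|$ orbits.

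The paper has two parts. We first state the application, which occupies the second.

\subsubsection*{Part II: Euler characteristics}

Let $E_n$ be a Morava $E$-theory of height $n$ at $p$; for $n=0$ this is a rational ring spectrum. Heuts and Patchkoria define an element $\chi^{E_n}_{\orb}(G)\in\pi_0E_n$ using duality between the homology and the cohomology of $G$ (see Definition \ref{def:euler}). Let $G_{n,p}$ be the set of commuting $n$-tuples of elements of $p$-power order, with the conjugation action. Write $C(\alpha)$ for the centralizer of such a tuple $\alpha$.

\begin{thm}[{\cite[Theorem 1.1]{HP}}]\label{thm:euler}
Suppose that $G$ has a finite $\EG$. Then:
\begin{itemize}
\item[(1)] $\chi^{E_0}_{\orb}(G)=\chi_{\orb}(G)$.
\item[(2)] $\chi^{E_n}_{\orb}(G)\in\mathbb{Z}_{(p)}$ for $n>0$.
\item[(3)] For all $n\geq0$, the set $G_{n,p}/G$ is finite and
\[
\chi^{E_n}_{\orb}(G)=\sum_{[\alpha]\in G_{n,p}/G}\chi_{\orb}(C(\alpha)).
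\]
\end{itemize}
\end{thm}

\subsubsection*{Part I: The norm as a comparison map}

Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category and $X$ an object of $\cC$ with $G$-action. The duality in question is Klein's \emph{norm map} \cite{Klein,Cno}
\[
\Nm_{BG}\colon (X\otimes\DG)_{hG}\to X^{hG},
\]
whose cofiber is the Farrell--Tate construction $X^{tG}$. The group $G$ has \emph{finite stable $\EG$} if the sphere is compact as a proper $G$-spectrum. The following contains \cite[Theorems 1.5 and 3.1]{HP}.

\begin{thm}\label{thm:tate}
Suppose that $G$ has finite stable $\EG$, and let $X\in\Fun(BG,\cC)$. Then $X^{tG}$ lies in the thick subcategory of $\cC$ generated by the Tate constructions $X^{tH}$ of the finite subgroups $H\leq G$. In particular, $\Nm_{BG}$ is an equivalence if $\cC$ is $\Sp_{T(n)}$ or $\Sp_{K(n)}$, or more generally if $\cC$ is $1$-semiadditive.
\end{thm}

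Here is the idea. Regard the regular representation $R$ as a $G$-object in the $\infty$-category of $G$-objects. The functor $\Phi=(X\otimes-)_{hG}$ takes $R$ to $X$, and $\Nm_{BG}$ is the canonical map $\Phi(R^{hG})\to(\Phi R)^{hG}$. Now apply $\Phi$ to the zigzag
\[
R^{hG}\longrightarrow R^{hH}\xleftarrow{\ \simeq\ }R_{hH}\longrightarrow R_{hG}
\]
and compare the result with the same zigzag for $X$. This gives three commutative squares. The middle one proves Theorem \ref{thm:tate}, and the three together compute the Euler characteristic.

In \cite{HP}, Tate vanishing for finite stable $\EG$ is obtained from a duality functor on proper $G$-spectra, a norm map in two variables, an identification of that map on orbits, and a criterion in terms of $\cC$-linear functors. The duality functor in turn needs coherent Wirthm\"uller isomorphisms, which come from the universal property of a $2$-category of spans. To compute the Euler characteristic, \cite{HP} also develops mixed dualizing complexes and mixed norms, which relate the norm maps of $G$ and $H$. The three squares replace all of these steps. Our chromatic input concerns only finite groups: their Tate vanishing, and Hopkins--Kuhn--Ravenel characters. We do not revisit the duality functor itself, or the applications of Theorem \ref{thm:euler} to particular groups.

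Several ingredients are borrowed. The reduction to orbits $G/H$ appears in \cite[Section 5]{HP}, and before that in work of Andrew--Patchkoria \cite[Proposition 3.1]{AP}, who treat finite $\EG$ and ring spectra under $\Ss[G]$. For finite $\EG$, Tate vanishing also follows from a closure result of Carmeli--Cnossen--Ramzi--Yanovski \cite[Lemma 4.21]{CCRY}; see \cite[Section 4]{HP}. Our description of the norm is a relative of Klein's description of it as an assembly map \cite{Klein02}. The middle square is an elementary case of \cite[Theorem 3.2.3]{CSY}. What we add is the observation that this square, for the pair $(\Phi,R)$, supplies every compatibility that the two theorems need.

\part{The norm as a comparison map}

\section{The finiteness hypothesis}

The sphere $\Ss_G$ in proper $G$-spectra is equivalent to $\Sigma^\infty_+\EG$, so a group with finite (or finitely dominated) $\EG$ has finite stable $\EG$. We use the latter condition only through the following consequence.

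\begin{lem}\label{lem:thick}
If $G$ has finite stable $\EG$, then $\Ss$ with the trivial action lies in the thick subcategory of $\Fun(BG,\Sp)$ generated by the objects $\Ss[G/H]$ with $H$ finite.
\end{lem}

\begin{proof}
The orbits $\Sigma^\infty_+G/H$ with $H$ finite are compact generators of proper $G$-spectra \cite[Corollary 1.3.11]{DHLPS}. Hence every compact object, in particular $\Ss_G$, lies in the thick subcategory they generate \cite[Lemma 2.2]{Neeman}. Apply the exact forgetful functor to $\Fun(BG,\Sp)$.
\end{proof}

\section{The comparison diagram and Tate vanishing}

We begin with the classical norm of a finite group $H$. Let $\cA$ be a presentable stable $\infty$-category and $V\colon BH\to\cA$ a functor. A map from the colimit $V_{hH}$ to the limit $V^{hH}$ is the same as a family of maps $V(a)\to V(b)$, natural in $(a,b)\in BH\times BH$. The norm $N_H\colon V_{hH}\to V^{hH}$ is given by the family $\sum_{\gamma\colon a\to b}V(\gamma)$, that is, by
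\begin{equation}\label{eq:norm}
V(a)\xrightarrow{(V(\gamma))_\gamma}\prod_{\gamma\colon a\to b}V(b)\simeq\bigoplus_{\gamma\colon a\to b}V(b)\xrightarrow{\text{fold}}V(b);
\end{equation}
see \cite[Section I.1]{NS}. Its cofiber is $V^{tH}$, and $\cA$ is \emph{$1$-semiadditive} if these cofibers vanish for all $H$ and $V$.

\begin{thm}[\cite{GS,HS,Kuhn}]\label{thm:kuhn}
The $\infty$-categories $\Sp_{K(n)}$ and $\Sp_{T(n)}$ are $1$-semiadditive.
\end{thm}

The next lemma provides the diagram of the title.

\begin{lem}\label{lem:diagram}
Let $\Phi\colon\cA\to\cC$ preserve colimits and let $V\in\Fun(BG,\cA)$. For $K\leq G$, write $c_K\colon\Phi(V^{hK})\to(\Phi V)^{hK}$ for the canonical map. Then for every finite $H\leq G$ the following diagram commutes:
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
\Phi(V^{hG})\ar{r}\ar{d}{c_G} & \Phi(V^{hH})\ar{d}{c_H} & \Phi(V_{hH})\ar{l}[swap]{\Phi(N_H)}\ar{r} & \Phi(V_{hG})\\
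(\Phi V)^{hG}\ar{r} & (\Phi V)^{hH} & (\Phi V)_{hH}\ar{l}[swap]{N_H}\ar{u}[swap]{\simeq}\ar{r} & (\Phi V)_{hG}.\ar{u}[swap]{\simeq}
\end{tikzcd}
\end{equation}
\end{lem}

\begin{proof}
The outer squares commute because applying $\Phi$ to a cone or cocone commutes with restricting it along $BH\to BG$. In the middle square, the composite of three arrows corresponds to the family obtained by applying $\Phi$ to \eqref{eq:norm}. As $\Phi$ preserves finite direct sums, this is the family \eqref{eq:norm} for $\Phi V$.
\end{proof}

We now recall Klein's norm. The dualizing complex can be formed either in $\Sp$ or in $\cC$. To cover both conventions, let $\cB$ be either of these two $\infty$-categories. It has a unit $\mathbf{1}$ and acts on $\cC$ by the tensor product.

\begin{con}\label{con:klein}
Put $\cA=\Fun(BG,\cB)$. The \emph{regular representation} is the functor
\[
R\colon BG\to\cA,\qquad R(b)(a)=\bigoplus_{\gamma\colon a\to b}\mathbf{1}.
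\]
In other words, $R$ is $\mathbf{1}[G]$ with its two commuting actions. Orbits and fixed points of $R$ always refer to the variable $b$, so they are objects of $\cA$. The augmentation gives $R_{hG}\simeq\mathbf{1}$, and the \emph{dualizing complex} is $\DG=R^{hG}$. For $X\in\Fun(BG,\cC)$, the norm $\Nm_{BG}\colon(X\otimes\DG)_{hG}\to X^{hG}$ is given by the family
\begin{equation}\label{eq:klein}
X(a)\otimes\DG(a)\longrightarrow X(a)\otimes R(b)(a)\longrightarrow X(b).
\end{equation}
The first arrow is the projection from the limit. The second is the action map, which is $X(\gamma)$ on the summand indexed by $\gamma$. This is the definition in \cite[Section 3]{HP}, written pointwise.
\end{con}

\begin{lem}\label{lem:regular}
Let $\Phi_X\colon\cA\to\cC$ be the colimit-preserving functor given by $\Phi_X(M)=(X\otimes M)_{hG}$.
\begin{itemize}
\item[(1)] The action map gives an equivalence $\Phi_XR\simeq X$ in $\Fun(BG,\cC)$, under which $c_G$ is $\Nm_{BG}$.
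\item[(2)] For finite $H\leq G$, the map $N_H\colon R_{hH}\to R^{hH}$ is an equivalence.
\end{itemize}
\end{lem}

\begin{proof}
(1) The object $\Phi_X(R(b))=\operatorname{colim}_a\bigoplus_{a\to b}X(a)$ is the colimit of $X$ over the slice $BG_{/b}$. This slice has the terminal object $\mathrm{id}_b$, so the action map to $X(b)$ is an equivalence. The component of $c_G$ at $b$ is $\Phi_X$ applied to the projection $\DG\to R(b)$, which is \eqref{eq:klein}.

(2) We may check this after evaluating at a point $a\in BG$. The resulting $H$-object is $\bigoplus_G\mathbf{1}=\bigoplus_HT$, where $T=\bigoplus_{H\backslash G}\mathbf{1}$ and $H$ permutes the copies of $T$ freely. Since $H$ is finite, this object is both induced and coinduced from $T$. So its orbits and its fixed points are both identified with $T$, by the inclusion of and the projection onto the summand of $1\in H$. The norm becomes the $(1,1)$-entry of the matrix $\sum_{h\in H}h$, which is $\mathrm{id}_T$.
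\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tate}]
Write $\Phi=\Phi_X$. For $Y\in\Fun(BG,\Sp)$ and a $G$-object $V$ of $\cA$ or $\cC$, set $\hom_G(Y,V)=(V^Y)^{hG}$. Thus $\hom_G(Y,-)$ is right adjoint to $Y\otimes-$. Since $\Phi$ preserves colimits, it commutes with tensoring by spectra. Applying it to the counit $Y\otimes\hom_G(Y,R)\to R$ and taking the adjoint gives a map
\[
\Phi(\hom_G(Y,R))\longrightarrow\hom_G(Y,X),
\]
natural in $Y$. Its cofiber $t(Y)$ is an exact contravariant functor of $Y$. For $Y=\Ss[G/K]$, the adjunction between induction and restriction identifies this map with $c_K$.

By Lemma \ref{lem:regular}(1) we have $t(\Ss)\simeq X^{tG}$. For finite $H$, Lemma \ref{lem:regular}(2) and the middle square of \eqref{eq:diagram} give $t(\Ss[G/H])\simeq X^{tH}$. Lemma \ref{lem:thick} now proves the first assertion, and the second follows from it and Theorem \ref{thm:kuhn}.
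\end{proof}

\part{Euler characteristics}

\section{Quillen's formula and centralizers}

From now on $\cB=\Sp$ and $\cC=\Sp_{K(n)}$. Let $E\in\cC$ carry the trivial action. We write $\Delta\colon E\to E^{hG}$ and $\nabla\colon E_{hG}\to E$ for the diagonal and the fold map, and similarly for subgroups. The \emph{cardinality} of a finite group $H$ is
\[
|BH|_E=\nabla\circ N_H^{-1}\circ\Delta\colon E\to E.
\]
For finite $H\leq G$, Lemma \ref{lem:regular}(2) lets us form the transfer to $\Ss[G/H]=R_{hH}$, followed by the augmentation:
\[
e_H\colon\DG=R^{hG}\longrightarrow R^{hH}\xrightarrow{N_H^{-1}}R_{hH}\longrightarrow R_{hG}=\Ss.
\]

\begin{defn}\label{def:euler}
Let $G$ have a finite $\EG$, and let $Z$ be a finite proper $G$-CW complex. Its \emph{fundamental class} is $[Z]=\sum_{G\sigma}(-1)^{\dim\sigma}e_{G_\sigma}$. Its Euler characteristic $\chi^E_G(Z)$ is the composite
\[
E\xrightarrow{\Delta}E^{hG}\xrightarrow{\Nm_{BG}^{-1}}(E\otimes\DG)_{hG}\xrightarrow{(E\otimes[Z])_{hG}}E_{hG}\xrightarrow{\nabla}E.
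\]
We set $\chi^E_{\orb}(G)=\chi^E_G(\EG)$. For $E=E_n$, both this map and $|BH|_E$ are $E$-linear, and we regard them as elements of $\pi_0E$.
\end{defn}

This is the invariant of \cite[Section 6]{HP}. There $[Z]$ is lifted to proper $G$-spectra, but only its underlying map enters the composite; Appendix \ref{app} gives the translation.

The class $[Z]$ depends only on the $G$-homotopy type of $Z$. Indeed, $e_H$ depends only on $BH$ as a space over $BG$, hence only on the conjugacy class of $H$. The signed number of orbits of cells of type $G/H$ is the Euler characteristic of the pair $(Z^H/N_G(H),Z^{>H}/N_G(H))$, where $Z^{>H}=\bigcup_{K\supsetneq H}Z^K$ and $N_G(H)$ is the normalizer.

\begin{prop}[Quillen's formula]\label{prop:quillen}
In the situation of Definition \ref{def:euler},
\[
\chi^E_G(Z)=\sum_{G\sigma}(-1)^{\dim\sigma}|BG_\sigma|_E.
\]
\end{prop}

\begin{proof}
The composite is additive in $[Z]$, so we may take $Z=G/H$. Consider \eqref{eq:diagram} for $\Phi=\Phi_E$ and $V=R$. Both leftward arrows are invertible. After inverting them, the top row is $(E\otimes e_H)_{hG}$, and the left vertical map is $\Nm_{BG}$. The right vertical map commutes with the fold maps to $E$, because for the trivial action the action map in \eqref{eq:klein} is the augmentation. Hence $\chi_G^E(G/H)$ can be computed along the bottom row, as
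\[
E\xrightarrow{\Delta}E^{hG}\longrightarrow E^{hH}\xrightarrow{N_H^{-1}}E_{hH}\longrightarrow E_{hG}\xrightarrow{\nabla}E.
\]
This is $|BH|_E$.
\end{proof}

The value of $|BH|_{E_n}$ is known, and \cite{HP} quotes it from \cite[Theorem 5.8]{BM}. For completeness we derive it from classical character theory, following Strickland's idea of using the transfer along the diagonal \cite{Str}. We need the following from \cite[Theorems C and D]{HKR}. For $n>0$ there is a $\mathbb{Q}$-algebra $L\supseteq\pi_0E_n$ with isomorphisms of $L$-algebras
\[
L\otimes_{\pi_0E_n}E_n^0(BK)\cong\Fun(K_{n,p}/K,L),
\]
natural in the finite group $K$. They take the transfer of $1$ from a subgroup $K'$ to the function $\alpha\mapsto|(K/K')^\alpha|$.

\begin{lem}\label{lem:card}
For a finite group $H$, we have $|BH|_{E_n}=|H_{n,p}|/|H|$. For $n>0$ this number lies in $\mathbb{Z}_{(p)}$.
\end{lem}

\begin{proof}
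Write $E=E_n$. If $n=0$, then $\Delta$ and $\nabla$ are equivalences under which $N_H$ is multiplication by $|H|$, and the claim follows.

Let $n>0$ and $\eta=N_H^{-1}(1)\in\pi_0E_{hH}$. Classes $x\in E^0(BH)$ and $z\in E^0(BH\times BH)$ define $E$-linear maps $x_*\colon E_{hH}\to E$ and $z_*\colon E_{hH}\to E^{hH}$. Put $\lambda(x)=x_*\eta$. Then $\lambda(1)=|BH|_E$ and $(x\times y)_*\eta=\lambda(x)y$. By \eqref{eq:norm} we have $N_H=\tau_*$, where $\tau$ is the transfer of $1$ along the diagonal of $BH$, since the fibers of the diagonal are the sets of paths $a\to b$.

Extend $\lambda$ and $z\mapsto z_*\eta$ linearly over $L$, and let $\delta_\alpha$ be the indicator function of $[\alpha]\in H_{n,p}/H$. A pair $(\alpha,\beta)$ fixes $|C_H(\alpha)|$ points of $(H\times H)/H$ if $\alpha$ and $\beta$ are conjugate, and none otherwise. So $\tau=\sum_{[\alpha]}|C_H(\alpha)|\,\delta_\alpha\times\delta_\alpha$, and
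\[
1=\tau_*\eta=\sum_{[\alpha]}|C_H(\alpha)|\,\lambda(\delta_\alpha)\,\delta_\alpha.
\]
Thus $\lambda(\delta_\alpha)=1/|C_H(\alpha)|$. Summing over $[\alpha]$ gives $\lambda(1)=|H_{n,p}|/|H|$. This rational number lies in $\pi_0E$, where $p$ is not invertible, so it lies in $\mathbb{Z}_{(p)}$.
\end{proof}

What remains is a counting identity, found for virtually torsion-free groups in \cite[Proposition 3.1]{P}.

\begin{lem}\label{lem:count}
Let $Z$ be a finite proper $G$-CW complex. For $\alpha\in G_{n,p}$, the fixed point set $Z^\alpha$ is a finite proper $C(\alpha)$-CW complex. It is empty for all but finitely many classes $[\alpha]$, and
\[
\sum_{G\sigma}(-1)^{\dim\sigma}\frac{|(G_\sigma)_{n,p}|}{|G_\sigma|}=\sum_{[\alpha]\in G_{n,p}/G}\chi_{C(\alpha)}(Z^\alpha).
\]
\end{lem}

\begin{proof}
Consider the $G$-set of pairs $(\sigma,\alpha)$ with $\sigma$ a cell of $Z$ and $\alpha\in(G_\sigma)_{n,p}$. Give the orbit of $(\sigma,\alpha)$ the weight $(-1)^{\dim\sigma}/|G_\sigma\cap C(\alpha)|$. The orbits lying over $G\sigma$ correspond to the $G_\sigma$-orbits of $(G_\sigma)_{n,p}$. So there are finitely many orbits in all, and by the orbit--stabilizer formula their total weight is the left-hand side. The orbits lying over $[\alpha]$ correspond to the $C(\alpha)$-orbits of cells of $Z^\alpha$. This proves the finiteness claims and shows that the total weight is also the right-hand side.
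\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
By Proposition \ref{prop:quillen} and Lemma \ref{lem:card}, the left-hand side in Lemma \ref{lem:count} equals $\chi_G^{E_n}(Z)$. It is $\chi_G(Z)$ for $n=0$, and it lies in $\mathbb{Z}_{(p)}$ for $n>0$. Taking $Z=\EG$ gives (1) and (2). A finite subgroup $K\leq C(\alpha)$ generates, together with $\alpha$, a finite subgroup of $G$, so $(Z^\alpha)^K$ is contractible. Hence $Z^\alpha$ is a finite model for $\underline{E}C(\alpha)$, and Lemma \ref{lem:count} gives (3).
\end{proof}

\part*{Appendix}
\addcontentsline{toc}{part}{Appendix}
\appendix

\section{Relation to the proper equivariant definition}\label{app}

Here we unwind the definition of the fundamental class in \cite{HP} and check that its underlying map is the class $[Z]$ of Definition \ref{def:euler}; compare \cite[Remark 5.9]{HP}. This only matches up the definitions, and none of the proofs above uses it.

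The duality functor $D$ of \cite{HP} is constructed so that, on objects induced from a finite subgroup $H$, it is induced from Spanier--Whitehead duality. In particular, $\Sigma^\infty_+G/H$ is self-dual. The fundamental class is the alternating sum, over the orbits of cells, of the maps $q\circ D(q)$, where $q\colon\Sigma^\infty_+G/H\to\Ss_G$ is the projection. To insert it into Definition \ref{def:euler}, one identifies the object underlying $D(Y)$ with $\hom_G(Y,R)$, by sending a map $\Ss[G]\to D(Y)$ to its dual. This identification is natural in $Y$, so $D(q)$ becomes the restriction $R^{hG}\to R^{hH}$. The map underlying $q$ is $R_{hH}\to R_{hG}$. It remains to see that the self-duality $\theta\colon R_{hH}\to R^{hH}$ of the orbit is $N_H$.

Let $r\colon\Ss[G]\to\Sigma^\infty_+G/H$ be the $H$-invariant projection. By naturality with respect to $r$, the family over $BH\times BH$ that corresponds to $\theta$ is $D(r)\circ r$. By the construction of $D$, this family is induced from the augmentation of $\Ss[H]$ followed by its dual, the diagonal:
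\[
\Ss[H]\longrightarrow\Ss\longrightarrow\prod_H\Ss\simeq\Ss[H].
\]
Since induction is additive, the family \eqref{eq:norm} for $R$ is likewise induced from the family \eqref{eq:norm} for the regular representation of $H$. Any two paths $a\to b$ and $a\to b'$ in $BH$ differ by a unique path $b\to b'$, so the latter family is also the augmentation followed by the diagonal. Hence $\theta\simeq N_H$, and the map underlying $q\circ D(q)$ is $e_H$.

\end{document}
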